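\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title[Torsion classes on the product of a curve and a surface]
{Torsion classes and the integral Tate conjecture for the product of a curve and a $CH_0$-trivial surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the product of a curve $C$ and a geometrically $CH_0$-trivial surface $S$ over a finite field. The strong integral Tate conjecture for $1$-cycles on $X$ is known when there is no nonzero Galois-equivariant homomorphism from the torsion of the N\'eron--Severi group of $S$ to the Jacobian of $C$. We construct cycles inducing such homomorphisms. Away from the characteristic, this proves the conjecture and the vanishing of the third unramified cohomology group, unconditionally, in two cases: $S$ is arbitrary and $C$ is supersingular; or $C$ is arbitrary and $S$ is a classical Campedelli surface.
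\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a finite field with $q$ elements and characteristic $p$, $k$ is an algebraic closure of $\F$, $G=\on{Gal}(k/\F)$, and $\ell\ne p$ is a prime. A bar denotes extension of scalars to $k$. We consider a curve $C$ and a surface $S$ over $\F$, both smooth, projective and geometrically connected. We write $J$ for the Jacobian of $C$ and put $X=C\times S$. The surface $S$ is \emph{geometrically $CH_0$-trivial} if $CH_0(S_\Omega)\otimes\Q=\Q$ for every algebraically closed field $\Omega\supset\F$. For such a surface one expects:
\begin{equation}\label{T}\tag{$T_\ell$}
\begin{gathered}
H^3_{\rm nr}(\F(X),\Q_\ell/\Z_\ell(2))=0,\quad\text{and}\\
CH^2(X)\otimes\Z_\ell\longrightarrow H^4(X,\Z_\ell(2))\ \text{ is surjective.}
\end{gathered}
\end{equation}
The first assertion is a case of a question of Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK}. The second is the strong integral Tate conjecture for $1$-cycles.

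Extending work of Pirutka \cite{Pir}, Colliot-Th\'el\`ene and Scavia \cite{CTS} proved \eqref{T} when $\on{NS}(\cl S)\{\ell\}=0$. Assuming the Tate conjecture for all surfaces, they proved it whenever the group
\begin{equation}\label{hom}
\on{Hom}_G\bigl(\on{NS}(\cl S)\{\ell\},J(k)\bigr)
\end{equation}
is zero. Scavia \cite[Th\'eor\`eme 1.4]{Sca} then removed the Tate conjecture from this statement. More recently, Scavia and Suzuki \cite{SS} deduced the strong integral Tate conjecture for $1$-cycles on liftable varieties, for $p>2$ and almost all $\ell$, from the Tate conjecture for surfaces. Tian and Xu \cite{TX} proved it for separably rationally connected fibrations over curves. Neither of these two theorems treats the primes dividing the order of $\on{NS}(\cl S)_{\rm tors}$.

The group \eqref{hom} is a direct summand of $H^4(\cl X,\Z_\ell(2))^G$. If $J$ and $\on{NS}(\cl S)\{\ell\}$ are nonzero, it becomes nonzero over a finite extension of $\F$. One must then produce cycles which in general do not exist over $\mathbb C$: these are the classes behind the counterexamples of Benoist and Ottem to the integral Hodge conjecture \cite{BO}; see also \cite{CT}. Our purpose is to produce such cycles.

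The first theorem applies to every $S$. An abelian variety over $\F$ is supersingular if all its Frobenius eigenvalues are of the form $\zeta\sqrt q$, with $\zeta$ a root of unity.

\begin{thm}\label{main1}
Let $S$ be geometrically $CH_0$-trivial. If $J$ is supersingular, then \eqref{T} holds for every $\ell\neq p$. More generally, \eqref{T} holds if every element of \eqref{hom} takes its values in the largest supersingular abelian subvariety of $J$.
\end{thm}

This answers \cite[Question 1.2]{Sca} for the product of any Enriques surface with any supersingular elliptic curve. Over a prime field with $p\ge5$ such a curve has $p+1$ points, so \eqref{hom} is never zero for $\ell=2$.

The second theorem applies to every $C$.

\begin{thm}\label{main2}
Let $S$ be geometrically $CH_0$-trivial. Suppose given, over $\F$, a smooth geometrically connected affine curve $U_0$, a smooth projective family $h\colon\mc D\to U_0$ of geometrically connected curves, and a morphism $\mc D\to S$, such that:
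\begin{enumerate}
\item[(i)] over $k(U_0)$, the Jacobian of the generic fibre is isogenous to a product of non-isotrivial elliptic curves $E_1,\dots,E_r$;
\item[(ii)] the conductors of the $E_j$, as divisors on the smooth completion of $\cl U_0$, are linearly independent modulo $2$;
\item[(iii)] the map $H^1(\cl S,\Q_\ell/\Z_\ell)\to H^0(\cl U_0,R^1h_*\Q_\ell/\Z_\ell)$ is bijective.
\end{enumerate}
Then \eqref{T} holds for every curve $C$.
\end{thm}

For $p$ odd, call $S$ a \emph{classical Campedelli surface} if there is a finite morphism $S\to\P^2_\F$ which over $k$ is a $(\Z/2)^3$-cover branched along seven lines, no three concurrent, with seven distinct inertia groups. The lines need not be defined over $\F$. These surfaces are of general type, depend on six moduli, and satisfy $\on{NS}(\cl S)_{\rm tors}\simeq(\Z/2)^3$.

\begin{thm}\label{main3}
If $S$ is a classical Campedelli surface over $\F$, then \eqref{T} holds for every curve $C$ and every $\ell\ne p$.
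\end{thm}

Being supersingular, or being a Campedelli surface, is preserved by finite extensions of $\F$. In both cases we therefore also get $H^3_{\rm nr}(k(X),\Q_\ell/\Z_\ell(2))=0$. We do not prove \eqref{T} for all pairs $(C,S)$. For instance, our theorems give nothing new for an ordinary curve and a surface with no family as in Theorem \ref{main2}.

Let us describe the method. The starting idea is Schoen's \cite{Sch}: an orthogonal transformation $g$ with $\det(-g)=-1$ has a fixed vector, so the Chebotarev theorem can produce exact Tate classes. Two things have to be added. To stay over $\F$, at a prescribed prime $\ell$, one needs integral information on monodromy. To avoid the Tate conjecture, one must place the Tate classes where they are known to be algebraic.

The first point occupies \S\ref{van} and \S\ref{lift}. We lift Galois-invariant homology classes, with coefficients in a local system, from a surface to a curve. The local system may be reducible modulo $\ell$ and wildly ramified, and $\ell=2$ is allowed. The algebra is modelled on Eichler's transitivity criterion, on Janssen's vanishing lattices \cite{Jan}, and on Wall's self-intersection form \cite[Chapter 5]{Wall}.

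For the second point we choose the local system with care. In \S\ref{ss} an odd wild conductor forces the required supersingular factors into the Jacobians of curves mapping to $S$, and Tate's theorem \cite{Tate} gives the cycles. Forcing such eigenvalues by parity is familiar from work of Ulmer \cite{Ulm}. In \S\ref{heeg} we reach elliptic curves of analytic rank one, and the cycles come from Heegner points, through a theorem of Qiu \cite{Qiu}. In \S\ref{cyc} we recall why \eqref{T} follows from the algebraicity of \eqref{hom}.

\subsection*{Notation and recollections}
For an abelian group $A$, we write $A\{\ell\}$ for its $\ell$-primary torsion. Let $Y$ be smooth and connected of dimension $d$ over an algebraically closed field, and let $M$ be a lisse $\Z_\ell$-sheaf on $Y$, possibly finite. We put $H_i(Y,M)=H_c^{2d-i}(Y,M(d))$ and $H_1(Y)=H_1(Y,\Z_\ell)$. These groups are dual to cohomology, hence covariant. The map $H_i(Y,M)\to H_i(\pi_1(Y),M)$ is bijective for $i\le1$ and surjective for $i=2$.

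When $b_1(\cl S)=0$, which holds for geometrically $CH_0$-trivial $S$, Kummer theory identifies \eqref{hom} with $(H^1(\cl C,\Z_\ell)\otimes H_1(\cl S))^G$. An element of this group is \emph{algebraic} if it is the corresponding K\"unneth component of the class of an element of $CH_1(C\times S)\otimes\Z_\ell$. The same definition makes sense for $S$ of any dimension. By taking norms, algebraicity can be checked over an extension of degree prime to $\ell$. To \emph{enlarge} $\F$ is to make such an extension. By Lang--Weil, this provides a rational point on any geometrically irreducible variety, and the degree can also be taken prime to any given integer.

\section{Vanishing cycles with coefficients}\label{van}

In this section the ground field $k$ may be any algebraically closed field in which $\ell$ is invertible. We fix a generator of $\Z_\ell(1)$.

\subsection{Systems of vanishing cycles}\label{setup}
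Let $Z_0$ be a smooth connected projective surface and $D\subset Z_0$ a nonempty reduced divisor. Let $Z\to Z_0$ be the blow-up of a point outside $D$, with exceptional curve $E$. Put $Z^\circ=Z\setminus D$, let $\wt Z$ be its universal cover, and let $\pi=\on{Aut}(\wt Z/Z^\circ)$. We identify lisse sheaves on $Z^\circ$ with $\pi$-modules.

Fix $\mu\ge2$. A line bundle $L_0$ on $Z_0$ is \emph{sufficiently ample} if its sections surject onto the $4$-jets at any $\mu+5$ distinct points, and onto the sum of these jets and $H^0(D,L_0)$ when the points lie outside $D$. Any line bundle acquires this property after tensoring with a large power of an ample one. On the blow-up of $Z_0$ at no more than $\mu+3$ points, the bundle $L_0(-\sum m_iE_i)$ is then very ample for $m_i\in\{2,3\}$. We fix such an $L_0$ and put $L=L_0(-2E)$ on $Z$.

Let $\cl K$ be an algebraic closure of $K=k(|L|)$, let $B$ be the generic member of $|L|$ over $\cl K$, and put $B^\circ=B\setminus D$. Let $\Pi^0=\on{Aut}(\cl K/K)$, and let $\Pi^D\subset\Pi^0$ be the subgroup fixing each point of $B\cap D$. For a connected finite \'etale cover $Y\to Z^\circ$, the curve $B_Y=B^\circ\times_{Z^\circ}Y$ is connected, by Bertini's theorem.

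A geometric member $B_0$ of $|L|$ is \emph{good} if it is transverse to $D$ and if, for every constructible complex $\cK$ of $\Z/\ell^n$-modules on $Z$, the universal curve is locally acyclic over $|L|$ relative to $\cK$ at the points of $B_0\cap D$. For this it suffices that the conormal lines of $B_0$ at these points avoid the singular support of $\cK$, a cone of dimension at most $2$ \cite[Theorem 1.3]{Bei}. Hence the geometric generic member of any linear subsystem which is very ample near $D$ is good.

Let $B_0$ be good, with only nodes as singularities, and assume that the nodes impose independent conditions on $H^0(Z,L)$. Over the strict henselization $\mc O$ of $|L|$ at $B_0$, the nodes have equations $vw=t_i$, where the $t_i$ are part of a regular system of parameters. Choose an embedding $\mc O\subset\cl K$ over $|L|$. \emph{Mark} a node by ordering its branches and choosing a point of $\wt Z$ above it. Its Milnor fibre then defines a class
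\[
\gamma\in\varprojlim_Y H_1(B_Y).
\]
For a lisse $\Z_\ell$-sheaf $M$, an element $u\in M$ and a class $\delta\in H_1(B^\circ,M)=H^1_c(B^\circ,M(1))$, we obtain
\[
\gamma\otimes u\in H_1(B^\circ,M),\qquad \delta\cap\gamma\in M,
\]
the latter by restriction to the Milnor fibre. For $h\in\pi$ we have $h\gamma\otimes u=\gamma\otimes h^{-1}u$ and $\delta\cap h\gamma=h(\delta\cap\gamma)$.

Let $m\le\mu+1$. The members of $|L|$ with $m$ ordered singular points in $Z^\circ\setminus E$ form an irreducible family. Its geometric generic member is good, and its only singularities are $m$ nodes. A \emph{system} $(\gamma_1,\dots,\gamma_m)$ is a tuple obtained from this curve by marking the nodes and choosing one embedding $\mc O\subset\cl K$. A system of length one is a \emph{vanishing cycle}. The construction commutes with specialization. So $m$ marked nodes of any $B_0$ as above give a system, provided that $B_0$, with these $m$ points, lies in the closure of the family. In particular, subtuples of systems are systems. Changing the markings shows that $(\pm h_1\gamma_1,\dots,\pm h_m\gamma_m)$ is a system for all $h_i\in\pi$.

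\begin{lemma}\label{moves}
\begin{enumerate}
\item[(i)] In a system, $(\gamma_i\otimes u)\cap\gamma_j=0$ for all $i,j$. For each vanishing cycle $\gamma$ there is $T_\gamma\in\Pi^D$ acting on every $H_1(B^\circ,M)$ by
$\delta\mapsto\delta+\gamma\otimes(\delta\cap\gamma)$.
\item[(ii)] The group $\Pi^D$ acts transitively on the systems of a given length.
\item[(iii)] If $(\gamma,\varepsilon)$ is a system, so is $(\gamma,\gamma+\varepsilon)$. Consequently there is $E_{\gamma,\varepsilon}\in\Pi^D$ acting by
\[
\delta\longmapsto\delta+\gamma\otimes(\delta\cap\varepsilon)+\varepsilon\otimes(\delta\cap\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are no vanishing cycles along $D$, and $M$ is constant near the nodes. So this is the Picard--Lefschetz theory of nodal curves \cite[XV, \S3]{SGA7}. The element $T_\gamma$ lies in an inertia group along the discriminant, and such a group fixes $B\cap D$.

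(ii) For each connected finite \'etale $Y\to Z^\circ$, the sections of $L$ with $m$ nodes marked in $Y$ form an open subset of a vector bundle over an irreducible variety. Thus all systems come from one generic marked curve, and any two embeddings of its strict henselization differ by an element of $\Pi^0$. The fibres of the vector bundle surject linearly onto $H^0(D,L)$. Hence the monodromy of the intersection with $D$ is the same in the marked family as in $|L|$. The stabilizer of a system contains a decomposition group of the generic marked curve, so it surjects onto $\Pi^0/\Pi^D$. This proves (ii).

(iii) By (ii), it is enough to treat one system. Let $B_0=E+B'$, with $B'$ the geometric generic member of $|L_0(-3E)|$. This curve is good and has three nodes. They impose independent conditions, since $H^0(Z,L)$ surjects onto $H^0(E,\mc O(2))$.

Near $B_0$, the locus $t_1=t_2=0$ is smooth of codimension $2$, and its generic member has exactly two nodes. They do not both lie on $E$: as $L\cdot E=2$, the curve would then contain $E$ and have three nodes. Curves with one singular point on $E$ and another outside $E$ have codimension at least $6-3=3$. So neither node lies on $E$. It follows that any two marked nodes of $B_0$ give a system.

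Mark all three nodes on a single copy $E'$ of $E\simeq\P^1$ in $\wt Z$, putting the branch along $E$ first. In the vanishing cycle sequence
\[
H^1(B_Y,\Z/\ell^n)\longrightarrow\bigoplus_{\rm nodes}\Z/\ell^n\longrightarrow H^2((B_0)_Y,\Z/\ell^n),
\]
the $E'$-component of the second map is the sum of the three coordinates attached to $E'$. By duality, $\gamma_1+\gamma_2+\gamma_3=0$. Hence $(\gamma_1,\gamma_1+\gamma_2)=(\gamma_1,-\gamma_3)$ is a system. For the last assertion take $E_{\gamma,\varepsilon}=T_{\gamma+\varepsilon}T_\gamma^{-1}T_\varepsilon^{-1}$.
\end{proof}

\subsection{The kernel of $H_1(B^\circ,M)\to H_1(Z^\circ,M)$}
Curves tangent to $D$ also give rise to vanishing cycles. The next statement shows that the nodal ones suffice.

\begin{prop}\label{span}
Let $(\gamma_1,\dots,\gamma_m)$ be a system, with $0\le m\le\mu$, and let $M$ be a lisse $\Z_\ell$-sheaf on $Z^\circ$. The map
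\[
H_1(B^\circ,M)\longrightarrow H_1(Z^\circ,M)\oplus M^m
\]
given by push-forward and the $\cap\gamma_i$ is surjective. Its kernel is generated by the submodules $\gamma_i\otimes M$ and $\varepsilon\otimes M$, where $\varepsilon$ runs over the cycles such that $(\gamma_1,\dots,\gamma_m,\varepsilon)$ is a system.
\end{prop}

\begin{proof}
By passage to the limit we may assume $\ell^nM=0$.

\emph{The case $m=0$.} Embed $Z$ in $P=\P^N$ by $L$, and let $P^\vee=|L|$. Let $j\colon Z^\circ\to P$ be the inclusion. The sheaf $\cK=j_!M[2]$ is perverse and has no nonzero quotient supported on $D$.

Let $\mc R$ be the Radon transform: pull back to the incidence variety, push forward to $P^\vee$, and shift by $N-1$. Modulo complexes with constant cohomology, $\mc R$ is an equivalence, and it is perverse $t$-exact by Artin vanishing; see \cite[\S5]{Bry} and \cite[1.6.1]{Bei}. Let $a$ and $b$ be the projections to $P$ and $P^\vee$ from the complement of the incidence variety. Both are affine space bundles. Put $\mc W=Rb_*a^*\cK[N]$. Then $\mc W\in{}^pD^{\le0}$, and purity gives a triangle
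\[
\mc W\longrightarrow\mc R\cK(-1)\longrightarrow R\Gamma(P,\cK)[N+1]
\]
with constant third term. Taking generic stalks, we get an exact sequence, up to twist,
\begin{equation}\label{stalk}
\mc H^{-N}(\mc W)_{\cl K}\longrightarrow H_1(B^\circ,M)\longrightarrow H_1(Z^\circ,M)\longrightarrow0.
\end{equation}

Let $Q$ be the quotient of $H_1(B^\circ,M)$ by all the $\varepsilon\otimes M$. By Picard--Lefschetz, $Q$ extends to a lisse sheaf on an open subset $\iota\colon T\to P^\vee$ containing the generic point of the discriminant. After shrinking $T$ around this point, $\mc R\cK|_T$ has cohomology only in degrees $-N$ and $1-N$. The sheaf in degree $-N$ maps to $Q$. The one in degree $1-N$ is lisse, by Bertini's theorem applied to the normalization of the generic nodal curve; it therefore sits in perverse degree $1$. So $\mc W|_T\to\mc R\cK(-1)|_T$ factors through the sheaf in degree $-N$, and we obtain a map $\mc W\to R\iota_*Q[N]$.

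Let $\mc P$ be the image of the induced map on ${}^pH^0$. It is lisse on $T$, and by \eqref{stalk} its generic stalk is the kernel of $Q\to H_1(Z^\circ,M)$. We must show that $\mc P=0$.

Modulo constants, $\mc P$ is a quotient of $\mc R\cK$, so it is isomorphic to $\mc R\cK'$ for a perverse quotient $\cK'$ of $\cK$. If $\cK'\ne0$, then $\cK'|_{Z^\circ}=M'[2]$ with $M'$ lisse and nonzero. The Euler characteristic of the stalks of $\mc R\cK'$ then jumps by the length of $M'$ at the generic nodal curve, because this curve is good. This is impossible, as $\mc P$ is lisse there. Hence $\cK'=0$ and $\mc P$ is constant. Finally, $\on{Hom}(\mc W,\Z/\ell^n[N])$ is dual to
\[
H^N(P^\vee,\mc W)=H^{2N}(P,\cK)=H_c^{2N+2}(Z^\circ,M)=0.
\]
So ${}^pH^0(\mc W)$ has no nonzero constant quotient, and $\mc P=0$.

\emph{The general case.} Let $B_0$ be the generic curve with $m$ nodes which gives the system, and let $B_1$ be its normalization. Over an algebraically closed field of definition of the nodes, $B_1$ is the geometric generic member of $|L(-2\sum E_i)|$ on the blow-up of $Z$ at these points. The preceding argument applies to this linear system. Specialization and normalization give exact sequences
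\begin{gather*}
0\to H^1_c(B_0^\circ,M(1))\to H_1(B^\circ,M)\xrightarrow{(\cap\gamma_i)}M^m\to0,\\
M^m\to H^1_c(B_0^\circ,M(1))\to H_1(B_1^\circ,M)\to0.
\end{gather*}
The first is exact on the right because, by Bertini's theorem, $H^2_c(-,M(1))$ equals $M_\pi$ for both $B_0^\circ$ and $B^\circ$. In the second, the image of $M^m$ is $\sum\gamma_i\otimes M$.

By the case $m=0$, the group $H_1(B_1^\circ,M)$ surjects onto $H_1(Z^\circ,M)$, with kernel generated by the vanishing cycles of $B_1$. Each of these arises by specializing $B_0$ to the generic curve with $m+1$ nodes. The last node of that curve gives a cycle $\varepsilon$ on $B$ which extends our system and maps to the given cycle on $B_1$.
\end{proof}

\section{Lifting Galois-invariant classes to a curve}\label{lift}

\subsection{Over the generic curve}
We return to $k=\cl\F$ and assume that $Z_0$, $D$, $E$ and $L_0$ are defined over $\F$. The results of \S\ref{van} apply to $\cl Z$. The group $\Pi=\on{Aut}(\cl K/\F(|L|))$ is an extension of $G$ by $\Pi^0$.

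Let $\cF\ne0$ be a torsion-free lisse $\Z_\ell$-sheaf on $Z^\circ$, and take $\mu=4\on{rank}\cF$. Let $\pi''\subset\pi$ be a closed subgroup which is normal in $\pi_1(Z^\circ)$ and acts trivially on $\cF$. We assume that $\pi'=\pi/\pi''$ \emph{has no element of order $2$}, and we put
\[
H=H_1(B^\circ,\cF),\qquad Q^\flat=H_1(\pi'',\cF)_{\pi'}.
\]

\begin{prop}\label{fixed}
Let $\eta\in(Q^\flat)^G$, and let $\xi$ be its image in $H_1(\cl Z{}^\circ,\cF)$. For every $g\in\Pi$, some element of $\Pi^Dg$ fixes a vector of $H$ lying over $\xi$.
\end{prop}

\begin{proof}
By compactness it suffices to prove this with $M=\cF/\ell^n$ in place of $\cF$, for each $n$.

\emph{Step 1: a finite cover.} The squares of the elements of $\pi'$ which act nontrivially on $M$ form a compact set not containing $1$. So $\pi'$ acts on $M$ through a finite quotient $\Gamma$ in which every element of order $2$ acts trivially on $M$. We may take the kernel of $\pi\to\Gamma$ to be normal in $\pi_1(Z^\circ)$. Let $Y\to\cl Z{}^\circ$ be the corresponding cover, and put
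\[
\mathsf N=H_1(B_Y,\Z/\ell^n),\qquad
\mathsf H=(\mathsf N\otimes M)_\Gamma,\qquad
\mathsf Q=(H_1(Y,\Z/\ell^n)\otimes M)_\Gamma.
\]
There is a $\Pi$-equivariant map $\mathsf H\to H_1(B^\circ,M)$. It is enough to find a fixed vector in $\mathsf H$ over the image of $\eta$ in $\mathsf Q$.

Apply Lemma \ref{moves} and Proposition \ref{span} to the sheaf $(\Z/\ell^n)[\Gamma]$, and tensor with $M$ over $\Gamma$. By right exactness, both statements hold for $\mathsf H\to\mathsf Q$. Here
$(x\otimes u)\cap\gamma=\sum_{h\in\Gamma}(x\cdot h\gamma)h^{-1}u$, where the dot is the intersection form on $\mathsf N$.

\emph{Step 2: a quadratic invariant.} Put $\Omega=(\bigwedge^2M)_\Gamma$. For $h\in\Gamma$, define a bilinear map on $\mathsf N\otimes M$ by
\[
\omega_h(x\otimes u,y\otimes v)=(x\cdot hy)\,u\wedge hv\in\Omega.
\]
Its transpose is $\omega_{h^{-1}}$. So $\omega=\sum_h\omega_h$ is symmetric, and it factors through $\mathsf H\times\mathsf H$.

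If $h^2=1$, then $h$ acts trivially on $M$. The form $x\cdot hy$ is then alternating, being the reduction of a skew-symmetric form over $\Z_\ell$. The tensor product of two alternating maps has a canonical quadratic refinement, namely
\[
\Phi_h\Bigl(\sum_a x_a\otimes u_a\Bigr)=\sum_{a<b}(x_a\cdot hx_b)\,u_a\wedge u_b.
\]
Set
\[
\Phi(\delta)=\sum_{h^2=1}\Phi_h(\delta)+\sum_{\{h,h^{-1}\},\ h^2\ne1}\omega_h(\delta,\delta).
\]
This quadratic map is $\Gamma$-invariant and has polarization $\omega$. It descends to $\mathsf H$, because $\Phi(h\delta-\delta)=2\Phi(\delta)-\omega(\delta,\delta)=0$.

A lift of an element of $\Pi$ to $B_Y$ normalizes $\Gamma$, acts compatibly on $M$, and multiplies the intersection form by a unit. Hence $\Pi$ preserves the condition $\Phi=0$. Moreover, for a system $(\gamma_i)$ and elements $e_i\in M$, Lemma \ref{moves}(i) gives
\begin{equation}\label{variation}
\Phi\Bigl(\delta+\sum\gamma_i\otimes e_i\Bigr)=\Phi(\delta)+\sum(\delta\cap\gamma_i)\wedge e_i.
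\end{equation}

\emph{Step 3: moving $g\delta$ towards $\delta$.} Put $r=\mu/2$. Let $u_1,\dots,u_r$ list each element of a basis of $M$ twice, and choose a system $(\gamma_1,\dots,\gamma_{2r})$. By Proposition \ref{span} and \eqref{variation}, there is $\delta\in\mathsf H$ over $\eta$ such that
\[
\delta\cap\gamma_i=u_i\quad(1\le i\le r),\qquad\Phi(\delta)=0.
\]
Then $g\delta$ also lies over $\eta$ and satisfies $\Phi(g\delta)=0$. We show that it is conjugate to $\delta$ under $\Pi^D$.

We use the following remark. Let $(\varepsilon_1,\dots,\varepsilon_r)$ be a system, and let $\delta'\in\mathsf H$ be such that the $\delta'\cap\varepsilon_i$ generate $M$. Let $\kappa\in\mathsf H$ have zero image in $\mathsf Q$ and satisfy $\kappa\cap\varepsilon_i=0$ for all $i$. Then $\delta'$ is $\Pi^D$-conjugate to an element of
\[
\delta'+\kappa+\sum_i\varepsilon_i\otimes M.
\]
Indeed, if $\varepsilon$ extends the system, then $E_{\varepsilon_i,\varepsilon}$ leaves every $\cap\varepsilon_j$ unchanged and adds $\varepsilon\otimes(\delta'\cap\varepsilon_i)$ modulo $\varepsilon_i\otimes M$. The remark thus follows from Proposition \ref{span}.

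A lift of $g$ carries systems to systems, up to a common unit given by the cyclotomic character. By Lemma \ref{moves}(ii), $g\delta$ is therefore conjugate to a vector $\delta'$ for which the $\delta'\cap\gamma_i$ with $i>r$ generate $M$. Proposition \ref{span} provides $\kappa$ with zero image in $\mathsf Q$, with $\kappa\cap\gamma_i=0$ for $i>r$, and with $\kappa\cap\gamma_i=u_i-\delta'\cap\gamma_i$ for $i\le r$. By the remark for $(\gamma_{r+1},\dots,\gamma_{2r})$, we may assume that $\delta'\cap\gamma_i=u_i$ for $i\le r$. By the remark for $(\gamma_1,\dots,\gamma_r)$ and $\kappa=\delta-\delta'$, we may further assume that
\[
\delta'=\delta+\sum_{i\le r}\gamma_i\otimes e_i.
\]
Since $\Phi(\delta')=0$, formula \eqref{variation} gives $\sum u_i\wedge e_i=0$ in $\Omega$.

\emph{Step 4: the remaining error.} Let $A$ be the free $\Z/\ell^n$-module with basis $a_1,\dots,a_r$, and let $s\colon A\to M$ send $a_i$ to $u_i$. We represent errors by elements $\sum a_i\otimes e_i$ of $A\otimes M$. The operators $T_{\gamma_i}$ and $E_{\gamma_i,h\gamma_j}$ translate the error by
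\[
a_i\otimes u_i,\qquad a_i\otimes hu_j+a_j\otimes h^{-1}u_i\qquad(i\ne j,\ h\in\Gamma).
\]
For $h=1$ these vectors span the same submodule as the $x\otimes s(x)$, with $x\in A$. This submodule contains $\ker(s)\otimes M$, and the quotient is $\bigwedge^2M$. The other vectors impose the relations $u_i\wedge hu_j=h^{-1}u_i\wedge u_j$. As every basis vector was listed twice, we get these relations for all pairs of basis vectors, equal or not. So the translations span the kernel of $A\otimes M\to\Omega$. Our error lies in this kernel, and can be removed.
\end{proof}

\subsection{An auxiliary surface}\label{aux}
We now fix the following data over $\F$, all varieties being smooth and geometrically connected: a projective variety $W$; an affine curve $U_0$; a projective curve $U_1$ of positive genus; a finite \'etale cover $\nu\colon\wt U\to U=U_0\times U_1$; and a nonzero torsion-free lisse $\Z_\ell$-sheaf $\cF$ on $U$. We assume:
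\begin{enumerate}
\item[(a)] $\cF\otimes\Q_\ell$ is pure of weight $1$ and has a nondegenerate alternating pairing with values in $\Q_\ell(-1)$.
\item[(b)] On $\cl U$ it is an orthogonal sum of pairwise nonisomorphic sheaves $\cF_j=\mc M_j\boxtimes\tau_j$, $j\in I$. The $\mc M_j$ and $\tau_j$ are nontrivial and absolutely irreducible, and the $\tau_j$ have finite monodromy.
\item[(c)] The group $Q^\flat=H_1(\cl W)\otimes H_0(\wt U_k,\cF)$ is finite.
\end{enumerate}
The group $G$ permutes $I$. The group $\pi'=\pi_1(\cl U)=\pi_1(\cl U_0)\times\pi_1(\cl U_1)$ has finite $2$-cohomological dimension, hence no element of order $2$.

Let $P\to U$ be the Weil restriction of $W\times\wt U$ along $\nu$. Its geometric fibre at $u$ is $W^{\nu^{-1}(u)}$, and it becomes a product over a Galois closure of $\wt U$. There is a tautological morphism $f\colon P\times_U\wt U\to W$. The kernel $\pi_P''$ of $\pi_1(\cl P)\to\pi'$ is $\pi_1(\cl W)^{\nu^{-1}(u)}$. By Shapiro's lemma,
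\[
H_1(\pi_P'',\cF)_{\pi'}=Q^\flat.
\]
Transfer to $P\times_U\wt U$, push-forward to $W\times\wt U$, and K\"unneth projection define
\[
\theta\colon H_1(\cl P,\cF)\longrightarrow Q^\flat.
\]
This is a left inverse of the natural map $Q^\flat\to H_1(\cl P,\cF)$. Indeed, on the sheet $\tilde u$ the map $f$ is the projection to the factor indexed by $\tilde u$. By (b), $H_1(\cl U,\cF)$ is finite. So is $H_1(\cl P,\cF)$, by (c).

Enlarge $\F$ so that $W$ and $U_1$ have rational points. They define a section of $P\to U_0$. Let $P'$ be the blow-up of $P$ along this section; it has the same fundamental group as $P$. Embed $P'$ in a projective space so that the fibres of the exceptional divisor over $U_0$ are linear. After enlarging $\F$, let $Z_0^\circ$ be a general two-dimensional linear section of $P'$. Let $Z_0$ be a smooth projective compactification which maps to the completion of $U_0$. Its boundary $D$ is the reduced preimage of the boundary of $U_0$. The exceptional divisor of $P'$ cuts out a \emph{section} $\Sigma\subset Z_0$ of the map to this completion.

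We use Deligne's generic weak Lefschetz theorem. If $Y\subset\P^N$ is smooth and locally closed of dimension $d$, and $M$ is a finite lisse $\Z/\ell$-sheaf on $Y$, then $H^i(Y,Y\cap\Lambda;M)=0$ for $i<d$ and a general hyperplane $\Lambda$. This follows from Artin vanishing on $\P^N\setminus\Lambda$, since direct image under $Y\to\P^N$ commutes with restriction to a general $\Lambda$.

By d\'evissage, $H_i(\cl Z{}_0^\circ,\cF)\to H_i(\cl P{}',\cF)$ is bijective for $i=1$ and surjective for $i=2$. The same then holds for the homology of the fundamental groups. The map $\pi_1(\cl Z{}_0^\circ)\to\pi'$ is onto, by the Lefschetz theorem applied to the general fibre over $U_0$. Let $\pi''$ be its kernel. Comparing the five-term homology sequences, we get
\[
H_1(\pi'',\cF)_{\pi'}\simeq Q^\flat.
\]

Finally, enlarging $\F$ again, blow up a rational point of $Z_0^\circ$, and choose a sufficiently ample $L_0$. We are now in the situation of Proposition \ref{fixed}, and $H_1(\cl Z{}^\circ,\cF)$ is finite. The image of $H\otimes\Q_\ell$ in $H^1(B^\circ,\cF(1))\otimes\Q_\ell$ is
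\[
V=\bigoplus_{j\in I}V_j,\qquad V_j=H^1(B,\iota_*\cF_j(1)),
\]
where $\iota\colon B^\circ\to B$ is the inclusion. By (a), $V$ has a nondegenerate $\Pi$-invariant symmetric form, for which the $V_j$ are orthogonal.

\begin{lemma}\label{open}
The image of $\Pi^D$ in $\prod_jO(V_j)$ is open.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be its Lie algebra. We show that $\mathfrak g$ contains $\mathfrak{so}(V_j)=\bigwedge^2V_j$ for each $j$. Let $e$ be the rank of $\cF_j$, and put $I_\gamma=\gamma\otimes\cF_j\subset V_j$. The maps $\gamma\otimes-$ and $-\cap\gamma$ are adjoint up to sign. So Proposition \ref{span} and Lemma \ref{moves} show that $\dim I_\gamma=e$, that $\dim V_j\ge2\mu e\ge16e$, and that
\[
V_j=\sum_\gamma I_\gamma,\qquad I_\gamma^\perp=\sum_{(\gamma,\varepsilon)\text{ a system}}I_\varepsilon.
\]

By (b), the image of $\pi$ spans $\prod_j\on{End}(\cF_j)$. The logarithm of $E_{\gamma,h\varepsilon}$ is
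\[
\delta\longmapsto\gamma\otimes h(\delta\cap\varepsilon)+\varepsilon\otimes h^*(\delta\cap\gamma),
\]
where $h^*=h^{-1}$ is the adjoint of $h$. This expression is linear in $h$. Taking for $h$ an endomorphism of rank one of $\cF_j$, we find $I_\gamma\wedge I_\varepsilon\subset\mathfrak g$. Hence $I_\gamma\wedge I_\gamma^\perp\subset\mathfrak g$ for every $\gamma$.

Choose $u\in I_\gamma$ and $u'\in I_{\gamma'}$ with $(u,u')\ne0$. Choose a nondegenerate subspace $V'\subset(I_\gamma+I_{\gamma'})^\perp$ of dimension at least $12e$. For orthogonal vectors $y,y'\in V'$ we have
\[
[u\wedge y,u'\wedge y']=\pm(u,u')\,y\wedge y'.
\]
So $\bigwedge^2V'\subset\mathfrak g$. Let $V''$ be the orthogonal complement of $V'$ in $V_j$. Let $w$ belong to some $I_\varepsilon$, with component $w''\in V''$, and choose $0\ne y\in V'\cap I_\varepsilon^\perp$. Then $y\wedge w\in\mathfrak g$, hence $y\wedge w''\in\mathfrak g$, hence $V'\wedge w''\subset\mathfrak g$. Such vectors $w''$ span $V''$. Thus $\mathfrak g$ contains $V'\wedge V''$, and brackets give $\bigwedge^2V''$.
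\end{proof}

\subsection{Over a finite field}
An orthogonal transformation $g$ with $\det(-g)=-1$ has eigenvalue $1$, because its other eigenvalues different from $-1$ occur in inverse pairs.

\begin{lemma}\label{perturb}
Let $V_0$ be a nondegenerate quadratic space of dimension at least $3$ over $\Q_\ell$. Let $g\in O(V_0)$ and $v\in V_0$ satisfy $\det(-g)=-1$ and $gv=v$. Then $(g,v)$ is a limit of such pairs $(g',v')$ for which $1$ is a simple root of the characteristic polynomial of $g'$.
\end{lemma}

\begin{proof}
We may assume $v\ne0$. The variety of such pairs with $v\ne0$ is smooth over $V_0\setminus\{0\}$. Its fibres are torsors under the stabilizers in $SO(V_0)$ of nonzero vectors, which are connected. So it is smooth and geometrically irreducible. The condition on the root $1$ defines a Zariski open subset. This subset is nonempty: take $v$ anisotropic and $g=-1$ on $v^\perp$. Its $\Q_\ell$-points are therefore dense.
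\end{proof}

For $g\in\Pi$, let $n_j$ be the length of the $g$-orbit of $j\in I$. We say that $g$ is \emph{odd} if $\det(-g^{n_j}\mid V_j)=-1$ for all $j$.

\begin{prop}\label{special}
In the situation of \S\ref{aux}, suppose that some coset $\Pi^Dg$ above the Frobenius of $\F$ consists of odd elements. Let $\eta\in(Q^\flat)^G$. Then every dense open subset of $|L|$ contains a closed point $t$ of degree prime to $\ell$ such that:
\begin{enumerate}
\item[(i)] some $\on{Frob}_t$-invariant class $\delta\in H_1(\cl B{}_t^\circ,\cF)$ satisfies $\theta(\delta)=\eta$;
\item[(ii)] for each $j$, the number $1$ is a simple root of the characteristic polynomial of $\on{Frob}_t^{n_j}$ on $V_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We shrink the open subset so that $H$ and $V$ are the fibres of lisse sheaves whose formation commutes with base change. By Proposition \ref{fixed}, we may assume that $g$ fixes some $\delta\in H$ with $\theta(\delta)=\eta$.

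We first check that $g-1$ is invertible on $H_\infty=\ker(H\otimes\Q_\ell\to V)$. This space is a quotient of the sum, over $x\in B\cap D$, of the invariants of $\cF(1)\otimes\Q_\ell$ under the inertia group at $x$. It has weights $\le-1$, by \cite[1.8.1]{Weil}. Each $x$ lies over a boundary point $\sigma$ of $\cl U_0$. Its geometric decomposition group acts on $\mc M_j$ through the inertia group $I_\sigma$, and its inertia group has open image in $I_\sigma$. As the $\tau_j$ have finite monodromy, $\Pi^0$ acts on $H_\infty$ through a finite group. So a positive power of $g$ acts on $H_\infty$ as a positive power of a Frobenius element, and our claim follows.

Choose one index $j$ in each $g$-orbit. Apply Lemma \ref{perturb} to $g^{n_j}|V_j$ and to the component of $\delta$ in $V_j$. By Lemma \ref{open}, the resulting small modifications are realized by multiplying $g$ by an element of $\Pi^D$ close to $1$. We obtain an odd element $g'$, arbitrarily close to $g$, which satisfies (ii) and fixes a vector of $V$ arbitrarily close to the image of $\delta$.

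By Chebotarev's theorem, $g'$ is a limit, in its actions on $H$ and $I$, of Frobenius elements of closed points of degree congruent to $1$ modulo $\ell$. Those close to $g'$ are odd. So on each $V_j$ the simple eigenvalue near $1$ is exactly $1$, and its eigenline varies continuously.

Since $g-1$ is invertible on $H_\infty$, we can thus find $\on{Frob}_t$ close to $g$ with a fixed vector in $H\otimes\Q_\ell$ close to $\delta$. This vector is the image of some $\delta_t\in H$ close to $\delta$. The element $(\on{Frob}_t-1)\delta_t$ is torsion and close to $0$, hence zero. As $Q^\flat$ is finite, $\theta(\delta_t)=\eta$.
\end{proof}

For such a point $t$, we put $\wt B^\circ=B_t^\circ\times_U\wt U$ and write $\wt B$ for its smooth completion. The map $f$ gives a morphism $\wt B\to W$.

We shall also use the Godeaux--Serre construction. For any nontrivial finite \'etale group scheme over $\F$, there is, after enlarging $\F$, a torsor $\wt U_1\to U_1$ between smooth projective geometrically connected curves. One lets the group act on a projective space, freely outside a subset of codimension at least $2$, and cuts the quotient by general hyperplanes. The genus of $U_1$ is necessarily positive.

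\section{Supersingular abelian varieties and proof of Theorem \ref{main1}}\label{ss}

\begin{lemma}\label{rho}
There are an affine open subset $U_0\subset\P^1_{\F_p}$ and a geometrically connected finite \'etale cover $\nu_0\colon\wt U_0\to U_0$, Galois over $k$ with group $\Gamma_0$, with the following properties.
\begin{enumerate}
\item[(i)] The group $\Gamma_0$ has an absolutely irreducible symplectic representation $\rho$ over $\Q_\ell$ whose Artin conductor on $\P^1_k$ has odd degree.
\item[(ii)] Let $\mc A\subset\nu_{0*}\Z_\ell$ be the intersection with the $\rho$-isotypic part of $\nu_{0*}\Q_\ell$. For every $\tilde u_0\in\wt U_0(\F)$, the stalk of $\mc A$ below $\tilde u_0$ contains a $G$-invariant function with value $1$ at $\tilde u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p$ is odd. Let $\wt U_0$ be the curve $y^p-y=u^2$, $u\ne0$, mapped to $U_0=\mathbb G_m$ by $u^{2(p-1)}$. The group $\Gamma_0$ consists of the maps
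\[
(u,y)\longmapsto(\lambda u,\lambda^2y+b),\qquad\lambda^{2(p-1)}=1,\quad b\in\F_p.
\]
Let $z$ be the central element $(u,y)\mapsto(-u,y)$. Let $\rho$ be induced from the character $\on{sgn}\otimes\psi$ of $\langle z\rangle\times\F_p$, with $\psi\ne1$. It has dimension $p-1$, and it is the only irreducible representation in which $z$ acts by $-1$ and $\F_p$ acts nontrivially.

Its character is rational and supported on $\langle z\rangle\times\F_p$. In the sum $\sum_g\on{tr}\rho(g^2)$, the elements with $\lambda^2=1$ contribute $0$, and the $2p$ elements with $\lambda^2=-1$ contribute $-(p-1)$ each. So the Frobenius--Schur indicator is $-1$. The corresponding simple factor of $\Q[\Gamma_0]$ is the cyclic algebra $(\Q(\zeta_p)/\Q,-1)$, which splits over $\Q_\ell$.

The sheaf $\rho$ is the direct image under $x\mapsto x^{p-1}$ of the product of the Artin--Schreier sheaf $\mc L_{\psi(x)}$ and the quadratic Kummer sheaf. It is tame at $0$ and has Swan conductor $1$ at $\infty$. It has no inertia invariants at either point. Its conductor therefore has degree $2p-1$. For (ii), apply $(1-z)(1-w)$ to the indicator function of $\tilde u_0$, where $w(u,y)=(u,y+1)$.

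Suppose that $p=2$. Consider the elliptic curves $E_t\colon y^2+y=x^3+tx$ over $U_0=\mathbb A^1$. They have constant $j$-invariant. Let $\wt U_0$ be the component of the finite \'etale scheme $\on{Isom}(E_0,E_t)$ which contains the identity of $E_0$. It is geometrically connected, since it has a rational point. The sheaf $\rho=H^1(E_t,\Q_\ell)$ is the Fourier transform of $\mc L_{\psi(x^3)}$. It is absolutely irreducible and symplectic of rank $2$, with Swan conductor $3$ at $\infty$. Its conductor has degree $5$. The group $\Gamma_0\subset\on{Aut}(\cl E_0)$ has no quotient of order $3$, so it is the quaternion group. For (ii), apply $1-z$ to the indicator function of $\tilde u_0$, where $z=-1\in\on{Aut}(E_0)$.
\end{proof}

\begin{thm}\label{sscycles}
Let $W$ be a smooth projective geometrically connected variety over $\F$ with $b_1(\cl W)=0$. Let $A\subset J$ be a supersingular abelian subvariety. Then every element of $\on{Hom}_G(\on{NS}(\cl W)\{\ell\},A(k))$ is algebraic on $C\times W$.
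\end{thm}

\begin{proof}
We may assume $A\ne0$. Put $T=T_\ell A(-1)\subset H^1(\cl C,\Z_\ell)$. We are given $\varphi\in(H_1(\cl W)\otimes T)^G$. Choose $n$ such that $\ell^n$ kills $H_1(\cl W)$, and enlarge $\F$ so that $\wt U_0$ has a rational point $\tilde u_0$.

\emph{Step 1: separating the multiplicities.} Put $\cG=T\otimes\mc A$, a sheaf on $U_0$. Choose $N$ divisible by $4$ such that, over $\F_1=\F_{q^{N/2}}$, the cover $\nu_0$ is Galois and Frobenius acts on $T$ by the scalar $q^{N/4}$. Let $s$ be the constant sheaf of rank one with this Frobenius eigenvalue. Over $\F_1$, the sheaf $\cG\otimes\Q_\ell$ is a direct sum of copies of $\rho\otimes s$, and $\rho\otimes s$ is symplectic with values in $\Q_\ell(-1)$.

Choose such a decomposition, and list $N$ successive Frobenius conjugates of each summand, allowing repetitions. We obtain a free $\Z/N$-set $I$ and a $G$-equivariant family $(\cG_j)_{j\in I}$ of subsheaves which span $\cG\otimes\Q_\ell$. Each is isomorphic to $\rho\otimes s$ over $\F_1$. Choose $c$ with $\ell^c\cG\subset\sum_j(\cG_j\cap\cG)$, and an even integer $m\ge6$ divisible by $\ell^{n+c}$. All further enlargements of $\F$ will have degree prime to $\ell N$.

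Let $\mathfrak A_m$ be the alternating group. We view $\mathfrak A_m^I$ as a finite \'etale group scheme over $\F$, on which $G$ acts by permuting the factors. Take a Godeaux--Serre torsor $\nu_1\colon\wt U_1\to U_1$ under it, with a rational point $\tilde u_1$. The $j$-th factor defines an intermediate cover of degree $m$. Let $\tau_j\subset\nu_{1*}\Q_\ell$ be the sheaf of functions on that cover whose sum over each fibre is zero.

The $\tau_j$ are geometrically pairwise nonisomorphic, absolutely irreducible, and orthogonal of odd rank $m-1$. They are permuted by $G$ according to its action on $I$. Each is defined over $\F_{q^N}$, with trivial determinant there. Put $\wt U=\wt U_0\times\wt U_1$ and
\[
\cF=\Bigl(\bigoplus_{j\in I}\cG_j\boxtimes\tau_j\Bigr)\cap\bigl(\cG\boxtimes\nu_{1*}\Z_\ell\bigr)\ \subset\ T\otimes\nu_*\Z_\ell.
\]
The sum is direct because its terms are irreducible and pairwise nonisomorphic. The sheaf $\cF$ is defined over $\F$. Rationally it is a sum of sheaves induced from $\F_{q^N}$, so it inherits an alternating pairing. Conditions (a), (b) and (c) of \S\ref{aux} hold.

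\emph{Step 2: lifting $\varphi$.} As $\cF$ is saturated in $\cG\boxtimes\nu_{1*}\Z_\ell$, the inclusion remains injective modulo $\ell^n$. We claim that $\cF/\ell^n$ contains $(\cG/\ell^n)\boxtimes1$, where $1$ is the constant function. Each stalk of $\tau_j$ contains the function $f_j=(1-m,1,\dots,1)$, which is congruent to $1$ modulo $\ell^{n+c}$. For $w$ in a stalk of $\cG$, write $\ell^cw=\sum w_j$ with $w_j\in\cG_j\cap\cG$. Then
\[
\ell^{-c}\sum_jw_j\otimes f_j
\]
belongs to $\cF$ and is congruent to $w\otimes1$ modulo $\ell^n$. This proves the claim.

Evaluation of functions gives a morphism $\nu^*\cF\to T$, and hence a map $e\colon H_0(\wt U_k,\cF)\to T$. Let $r_0$ be the function of Lemma \ref{rho}(ii). In the stalk at $(\tilde u_0,\tilde u_1)$, the map $x\mapsto x\otimes r_0\otimes1$ gives a $G$-equivariant section of $e$ modulo $\ell^n$. So there is $\eta\in(Q^\flat)^G$ with $(1\otimes e)(\eta)=\varphi$.

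\emph{Step 3: the signs.} In \S\ref{aux}, take for $L_0$ the product of $\mc O(\Sigma)$ and a large even power of an ample bundle. Put $V_\rho=H^1(B,\iota_*(\rho\otimes s)(1))$. We claim that $\dim V_\rho$ is odd. By the Grothendieck--Ogg--Shafarevich formula, it has the parity of the degree of the conductor of $\rho$ on $B$.

Let $D_i$ be a component of $\cl D$. The points of $B\cap D_i$ are conjugate under $\Pi^0$, so they have the same conductor exponent. Their number is congruent to $\Sigma\cdot D_i$ modulo $2$. In each boundary fibre of $Z_0\to\P^1$, the section $\Sigma$ meets exactly one component. It does so transversally, and this component has multiplicity one. At the points where $B$ meets this component, $B\to\P^1$ is \'etale. The conductor of $\rho$ on $B$ thus has the same parity as on $\P^1$, and the claim follows from Lemma \ref{rho}(i).

The sheaf $\tau_j$ is unramified on the complete curve $B$. So $\dim V_j=(m-1)\dim V_\rho$ is odd. Since $\det\tau_j=1$, the product formula and the formula for unramified twists of local constants \cite[\S\S5, 7]{Del} give the equality of root numbers
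\[
w(B_t,\rho\otimes\tau_j)=w(B_t,\rho)^{m-1}=w(B_t,\rho)
\]
at every general closed point $t$ over $\F_{q^N}$. By Chebotarev's theorem, the characters $\det V_j$ and $\det V_\rho$ agree on the subgroup of $\Pi$ fixing $\F_{q^N}$.

Let $g\in\Pi$ lie above Frobenius. Then $n_j=N$, and $g^{N/2}$ acts orthogonally on $V_\rho$. Hence
\[
\det(-g^N\mid V_j)=-\det(g^N\mid V_\rho)=-\det(g^{N/2}\mid V_\rho)^2=-1.
\]
So every such $g$ is odd.

\emph{Step 4: the cycle.} Proposition \ref{special} gives $t$ and $\delta$. Transfer $\delta$ to $\wt B^\circ$, apply $\nu^*\cF\to T$, and push forward to $\wt B$. We get a $\on{Frob}_t$-invariant class in
\[
H_1(\wt B_k)\otimes T\subset H^2(\wt B_k\times\cl C,\Z_\ell(1)).
\]
By Tate's theorem \cite{Tate}, it is the class of a $\Z_\ell$-linear combination of divisors on $\wt B\times C$. Its push-forward to $W\times C$ is $(1\otimes e)\theta(\delta)=\varphi$. As $t$ has degree prime to $\ell$, the element $\varphi$ is algebraic.
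\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{sscycles} with $W=S$, and then Proposition \ref{reduction} below.
\end{proof}

\section{Elliptic curves of rank one and proof of Theorems \ref{main2} and \ref{main3}}\label{heeg}

We use the following consequence of the Gross--Zagier formula over function fields, which is valid in every characteristic.

\begin{thm}[{Qiu \cite[\S1.2]{Qiu}}]\label{qiu}
An elliptic curve over a global function field whose $L$-function has a simple zero at the central point has Mordell--Weil rank one.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\mc L=R^1h_*\Z_\ell$. Take a Godeaux--Serre double cover $\wt U_1\to U_1$, with quadratic character $\chi$. We apply \S\ref{aux} to
\[
W=C,\qquad\wt U=U_0\times\wt U_1,\qquad\cF=\mc L\boxtimes\chi.
\]
The sheaves $\mc M_j=H^1(E_j,\Q_\ell)$ are absolutely irreducible by (i), and pairwise nonisomorphic by (ii). By (iii), $H_0(\cl U_0,\mc L(1))=H_1(\cl S)$. Hence
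\[
Q^\flat=H_1(\cl C)\otimes H_0(\cl U_0,\mc L)=H^1(\cl C,\Z_\ell)\otimes H_1(\cl S),
\]
and conditions (a), (b) and (c) hold. By Proposition \ref{reduction}, it suffices to show that every $\eta\in(Q^\flat)^G$ is algebraic.

\emph{The signs.} Here $P'$ is the product of $U_0$ and a smooth projective variety. We take for $Z_0$ a general linear section of the compactification obtained by completing $U_0$. Then $\cl D$ is a disjoint union of smooth connected fibres $D_\sigma$, one for each boundary point $\sigma$ of $\cl U_0$.

Let $\epsilon_\sigma$ be the sign of the action of $\Pi^0$ on $B\cap D_\sigma$. Near a member of $|L|$ which is simply tangent to $D_\sigma$ at one point, and is otherwise transverse to $D$, the local monodromy on $B\cap D$ is generated by a transposition. So the characters $\epsilon_\sigma$ are independent. Let $a_{\sigma j}$ be the conductor exponent of $E_j$ at $\sigma$. We claim that
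\begin{equation}\label{sign}
\det V_j=\prod_\sigma\epsilon_\sigma^{\,a_{\sigma j}}\quad\text{on }\Pi^0.
\end{equation}

Let $\F'$ be a finite field over which the $E_j$ and the $\sigma$ are defined, and let $t$ be a general $\F'$-point of $|L|$. Then $\det(-\on{Frob}_t\mid V_j)$ is the root number of the twist $E_j^\chi$ over $\F'(B_t)$. It is the product of the local root numbers \cite[\S9]{Del}, and only the points of $B_t\cap D$ contribute.

Let $x\in B_t\cap D_\sigma$ have degree $d$. The completion at $x$ is the unramified extension of degree $d$ of the completion at $\sigma$, and $\chi$ is unramified. The local root number at $x$ is therefore
\[
w_\sigma(E_j)^d\,(-1)^{(d-1)a_{\sigma j}}\,\chi(x)^{a_{\sigma j}}.
\]
As $x$ runs over $B_t\cap D_\sigma$, both $\sum d$ and $\prod\chi(x)$ depend only on $L|_{D_\sigma}$, the latter by class field theory. Moreover $\prod(-1)^{d-1}=\epsilon_\sigma(\on{Frob}_t)$. So the quotient of the two sides of \eqref{sign} takes a value on $\on{Frob}_t$ which depends only on $\F'$. By Chebotarev's theorem it is trivial on $\Pi^0$.

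By (ii) and \eqref{sign}, the map $(\det V_j)_j\colon\Pi^0\to\{\pm1\}^r$ is surjective. It is trivial on $\Pi^D$. Multiplying an element $g\in\Pi$ by $g_0\in\Pi^0$ multiplies $\det(g^{n_j}\mid V_j)$ by the product of the $\det(g_0\mid V_i)$ over the orbit of $j$. Hence some coset $\Pi^Dg$ above Frobenius consists of odd elements.

\emph{The cycle.} Let $t$ and $\delta$ be given by Proposition \ref{special}. Over the constant extension of degree $n_j$ of the function field of $B_t$, the elliptic factor $E_j^\chi$ is defined up to isogeny. It has analytic rank one, by part (ii) of that proposition. By Theorem \ref{qiu}, the line in $V_j$ fixed by $\on{Frob}_t^{n_j}$ is spanned by the Kummer class of a point.

Let $\delta'\in H^1_c(\wt B_k^\circ,\mc L(1))$ be the transfer of $\delta$. We have just seen that its image in $H^1(\wt B_k^\circ,\mc L(1))\otimes\Q_\ell$ is a linear combination of classes of sections of the relative Jacobian of $Y^\circ=\mc D\times_{U_0}\wt B^\circ$ over $\wt B_k^\circ$.

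Choose a smooth projective compactification $Y$ of the surface $Y^\circ$ which maps to $\wt B$ and to $S$. The Leray spectral sequence gives
\[
0\longrightarrow\Z_\ell\longrightarrow H^2_c(\cl Y{}^\circ,\Z_\ell(1))\longrightarrow H^1_c(\wt B_k^\circ,\mc L(1))\longrightarrow0,
\]
with kernel generated by the class of a fibre. Lift $\delta'$ to the middle term. Frobenius changes the lift by a multiple of the fibre class, and intersecting with an ample divisor on $Y$ shows that this multiple is zero. We obtain a Galois-invariant class $\tilde\delta\in H^2(\cl Y,\Z_\ell(1))$.

A class in $H^2(\cl Y,\Q_\ell(1))$ which has degree zero on the fibres, and zero image in $H^1(\wt B_k^\circ,\mc L(1))\otimes\Q_\ell$, is a combination of components of fibres. Hence $\tilde\delta$ lies rationally in $\on{NS}(\cl Y)\otimes\Q_\ell$. The quotient of $H^2(\cl Y,\Z_\ell(1))$ by $\on{NS}(\cl Y)\otimes\Z_\ell$ is torsion-free, and Galois-invariant N\'eron--Severi classes come from $\on{Pic}(Y)$ by Lang's theorem. So $\tilde\delta$ comes from $\on{Pic}(Y)\otimes\Z_\ell$.

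Push this cycle forward to $C\times S$. For $\beta\in H^1(\cl C,\Z/\ell^n)$ and $\alpha\in H^1(\cl S,\Z/\ell^n)$, integration along the fibres gives
\[
\int_{\cl Y}\tilde\delta\cup f^*\beta\cup\alpha=\pm\int_{\wt B_k^\circ}f^*\beta\cup\langle\delta',\alpha\rangle=\pm\langle\theta(\delta),\beta\otimes\alpha\rangle,
\]
with universal signs. Such pairings detect the elements of $Q^\flat$. So the K\"unneth component of our cycle in $Q^\flat$ is $\pm\eta$. As $t$ has degree prime to $\ell$, the element $\eta$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $\Delta=(\Z/2)^3$. Over $k$, let $\ell_a$ be the branch line with inertia generated by $a\in\Delta\setminus\{0\}$, and also a linear form defining it. For a nontrivial character $\psi$ of $\Delta$, the quotient $\cl S/\ker\psi$ is the double plane branched along the four lines $\ell_a$ with $\psi(a)=-1$. It is rational, as one sees by projecting from a node of the branch curve. Decomposing $CH_0\otimes\Q$ under $\Delta$ shows that $S$ is geometrically $CH_0$-trivial, as is well known.

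The equations $x_a^2=\ell_a$ define a smooth complete intersection of four quadrics in $\P^6$. It is an \'etale $(\Z/2)^3$-cover of $\cl S$, so $\pi_1(\cl S)=(\Z/2)^3$. For odd $\ell$ the group \eqref{hom} is therefore zero, and Proposition \ref{reduction} applies. Let $\ell=2$. The proof of Theorem \ref{main2} shows that \eqref{hom} is algebraic, so it suffices to check its hypotheses after an extension of odd degree.

\emph{The pencil.} Put $P_{ab}=\ell_a\cap\ell_b$. There are $21$ unordered pairs of distinct nodes $\{P_{ab},P_{cd}\}$ with $a+b=c+d$. As $21$ is odd, we may assume that $G$ fixes one of them. The line $\lambda$ joining $P_{ab}$ and $P_{cd}$ is then defined over $\F$, and it is not a branch line. It contains at most one further node. Enlarging $\F$, choose a rational point $O\in\lambda$ outside the branch lines, such that every other line through $O$ contains at most one node.

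Blowing up the eight points of $S$ above $O$ gives a fibration $S'\to\P^1$ with reduced fibres. Over $k$ the exceptional curves are sections, and every component of every fibre meets one of them. A line through $O$ other than $\lambda$ meets at least five branch lines away from the nodes. Five distinct nonzero elements generate $\Delta$, so all fibres except the one over $\lambda$ are geometrically irreducible. Let $U_0\subset\P^1$ parametrize the lines containing no node, and let $h\colon\mc D\to U_0$ be the resulting smooth family.

\emph{Conditions {\rm(i)} and {\rm(ii)}.} The Jacobian of the generic fibre is isogenous to $\prod_{\psi\ne1}E_\psi$, where $E_\psi$ is the Jacobian of $y^2=\prod_{\psi(x)=-1}\ell_x$. On a line through $O$ this quartic never has a triple root. So $E_\psi$ has multiplicative reduction at the lines containing a node $P_{xy}$ with $\psi(x)=\psi(y)=-1$, and good reduction elsewhere. In particular it is not isotrivial.

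The conductor exponents at a boundary point form a vector in $(\Z/2)^7$, indexed by the $\psi$. We must show that these vectors span. Each node singles out two characters, and this identifies the $21$ nodes with the edges of the complete graph on the seven characters. Deleting the edges of the at most three nodes on $\lambda$ leaves a connected graph. So the lines other than $\lambda$ already give all vectors of even weight.

Put $e=a+b$. The nodes $P_{ab}$ and $P_{cd}$ together single out exactly the three nontrivial characters with $\psi(e)=1$. A third node $P_{xy}$ on $\lambda$ has $x,y\notin\{a,b,c,d\}$. Either $x+y=e$, and it adds no character, or $e\in\{x,y\}$, and it adds two. So the vector attached to $\lambda$ has weight $3$ or $5$. This proves (ii).

\emph{Condition {\rm(iii)}.} We use coefficients $\Z/2^n$. A class in $H^1(\cl S{}')=H^1(\cl S)$ which vanishes on the general fibre is zero, since it also vanishes on an exceptional section. Conversely, a section of $R^1h_*\Z/2^n$ lifts to a class $\alpha\in H^1(\cl{\mc D},\Z/2^n)$ which vanishes on one exceptional section. The residue of $\alpha$ along a component of a fibre can be computed on any section meeting that component. So it is zero along all irreducible fibres. On each exceptional section, $\alpha$ is then unramified outside the point over $\lambda$. It is unramified there too, because its residues have sum zero. Hence all residues of $\alpha$ on $\cl S{}'$ vanish, and by purity $\alpha$ comes from $H^1(\cl S,\Z/2^n)$.
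\end{proof}

\section{Cycle class maps and unramified cohomology}\label{cyc}

We record the consequence of \cite{CTK,CTS,Sca} which was used above.

\begin{prop}\label{reduction}
Let $S$ be geometrically $CH_0$-trivial. If every element of \eqref{hom} is algebraic, then \eqref{T} holds.
\end{prop}

\begin{proof}
We have $b_1(\cl S)=0$ and $H^2(\cl S,\Z_\ell(1))=\on{NS}(\cl S)\otimes\Z_\ell$. By the K\"unneth formula, $H^4(\cl X,\Z_\ell(2))^G$ is the direct sum of \eqref{hom}, $H^4(\cl S,\Z_\ell(2))^G$ and $H^2(\cl S,\Z_\ell(1))^G$. The last two summands consist of classes of cycles, because $C$ and $S$ have zero-cycles of degree one and $\on{Pic}(S)$ surjects onto $\on{NS}(\cl S)^G$; see \cite[Remarque 4.6]{CTS}. So $CH^2(X)\otimes\Z_\ell$ surjects onto $H^4(\cl X,\Z_\ell(2))^G$.

For the product of a curve and a surface whose geometric Picard number equals $b_2$, this is equivalent to surjectivity onto $H^4(X,\Z_\ell(2))$ \cite[Th\'eor\`eme 1.3]{Sca}.

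The rational zero-cycles of $X$ are geometrically supported on a curve. Hence $H^3_{\rm nr}(\F(X),\Q_\ell/\Z_\ell(2))$ is finite \cite[Proposition 3.2]{CTK}. Its quotient by its maximal divisible subgroup is isomorphic to the torsion subgroup of the cokernel of the cycle map \cite[Th\'eor\`eme 2.2]{CTK}. It is therefore zero.
\end{proof}

\end{document}
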